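# Short quantifier-free formulas for real closed valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso and Lombardi gave a quantifier elimination algorithm for real closed valued fields that removes one variable at a time. We give an algorithm that is singly exponential for any fixed number of quantifier blocks. Eliminating a block of $k$ variables from $s$ atoms of degree $d$ produces $s^{k+1}d^{O(k)}$ atoms of degree $d^{O(k)}$. These bounds do not involve the number of free variables, which improves the known bounds even without a valuation. We also reduce the theory of real closed valued fields to the theory of the reals in polynomial time, preserving the number of quantifier blocks.

## 1. Introduction

### Conventions

A *real closed valued field* is a real closed field $R$ with a convex subring $O\ne R$. This is a valuation ring, with maximal ideal $\mathfrak m$ and valuation $v$. The theory of these structures is RCVF. We write $f\preceq g$ for $v(f)\le v(g)$ and $f\prec g$ for $v(f)<v(g)$.

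An *atom* is a condition $f>0$, $f\ge0$, $f\preceq g$ or $f\prec g$ on polynomials. The negation of an atom is an atom, so we write quantifier-free formulas with $\wedge$ and $\vee$ only. Allowing equations and negations would change only constants below. The *length* of a formula is its number of occurrences of atoms.

The *norm* of an integer polynomial is the sum of the absolute values of its coefficients. A *program* is a straight-line program using $+,-,\times$. Steps of algorithms are counted on a RAM with logarithmic word length.

We consider formulas
$$\Phi(y)=\mathsf Q_\omega x^{(\omega)}\cdots\mathsf Q_1x^{(1)}\,F(x,y)\tag{1}$$
with $\omega\ge1$ alternating blocks. The block $x^{(r)}$ has $k_r\ge1$ variables, and $y$ has $\ell$ variables. The formula $F$ is quantifier-free, of length $L$, with $s$ distinct atoms. Its polynomials have degree at most $d$ in $x$, where $d\ge2$. Put
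$$K=\prod_{r=1}^{\omega}(k_r+1).$$

### Previous results

Cherlin and Dickmann [CD] proved quantifier elimination for RCVF. Weispfenning [Wei] gave effective procedures for several theories of valued fields. Alonso and Lombardi [AL, Theorems 3.2.1 and 4.1.1] gave an algorithm for RCVF that uses only ring operations, sign tests and divisibility tests. It is of Cohen–Hörmander type, and they state no numerical complexity bound. I know of no earlier singly exponential elimination bound for RCVF, even for one block.

Without a valuation much more is known. In the first two items, $d$ bounds the total degree.

* Basu, Pollack and Roy [BPR1], improving on Renegar [Re], eliminate quantifiers in $s^{(\ell+1)K}d^{(\ell+1)\prod O(k_r)}$ operations, with output degree $d^{\prod O(k_r)}$.
* Basu [Ba] obtains output size $Ls^Kd^{\ell'\prod O(k_r)}$. Here $\ell'=\min(\ell+1,\tau K)$, where each input polynomial involves at most $\tau$ free variables.
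* For one bound variable, Perrucci and Roy [PR] use $s^2d^{O(\log d)}$ polynomials, independently of $\ell$.

### New results

Let $c$ be the list of coefficients of the polynomials of $F$, regarded as polynomials in $x$. The free variables enter only through $c$, and we treat the entries of $c$ as indeterminates.

**Theorem 1.** *There is an absolute constant $C$ such that, with $\Delta=d^{C^\omega K}$, formula (1) is equivalent in every real closed valued field to a quantifier-free formula $\Psi(c)$ with the following properties.*

*(a) $\Psi$ has at most $s^K\Delta$ distinct atoms and length at most $Ls^{K-1}\Delta$.*

*(b) Its polynomials lie in $\mathbb Z[c]$ and have degree at most $\Delta$ and norm at most $(2s)^\Delta$. One program of length at most $s^K\Delta$ computes them all.*

*(c) $\Psi$ and the program can be constructed deterministically in $Ls^{K-1}\Delta$ steps.*

*(d) If $F$ does not mention the valuation, neither does $\Psi$, and the equivalence holds in every real closed field.*

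**Corollary 2.** *Suppose the polynomials of $F$ have total degree at most $d$ and coefficients in a subring $D\subseteq R$. Then the polynomials of $\Psi$ can be expanded in $y$ with $s^K\Delta^{O(\ell+1)}$ ring operations in $D$ and no tests. If $\ell=0$, then $\Phi$ is decided by $s^K\Delta$ ring operations and $s^K\Delta$ sign or divisibility tests.*

Thus, in the computational model of [AL], we reach the general bounds known for real closed fields. Theorem 1 also improves those bounds. It removes $\ell$ from the number of atoms, and from the running time when polynomials are given by programs. For one variable, it replaces the $d^{O(\log d)}$ of [PR] by $d^{O(1)}$.

Section 6 shows that the degree bound is optimal up to the value of $C$. For one block, the exponent of $s$ is also optimal, given the degree bound.

**Theorem 3.** *A polynomial-time algorithm transforms any prenex sentence $\Phi$ of the language of RCVF into a prenex sentence $\Phi^\flat$ of the language of ordered rings such that*
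$$\mathrm{RCVF}\models\Phi\iff\mathbb R\models\Phi^\flat .$$
*The two sentences have the same number of blocks and the same first quantifier. The polynomial bounding the running time does not depend on the number of blocks.*

Let $\Sigma_\omega\mathbb R$ be the class of problems that reduce in polynomial time to the truth of $\Sigma_\omega$ sentences over $\mathbb R$ [SS]. In particular, $\Sigma_1\mathbb R=\exists\mathbb R$.

**Corollary 4.** *For each $\omega\ge1$, the $\Sigma_\omega$ theory of RCVF is $\Sigma_\omega\mathbb R$-complete. The $\Sigma_\omega$ theory of algebraically closed, nontrivially valued fields of residue characteristic zero belongs to $\Sigma_\omega\mathbb R$.*

These fragments therefore lie in PSPACE, by [Re]. The counting-hierarchy bounds in the recent preprints [Me, OA] transfer to them as well. We do not use those bounds.

### Sources of the methods

The test points in Section 2 are a variant of the critical point method and the perturbations of [Re, BPR1]. We also use Thom encodings [CR] and the counting of signs of products [BKR].

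The new step there is a fixed, polynomial-size family of products that isolates each real solution for *every* value of the parameters. It uses the polynomial hashing behind the small-bias sets of [AGHP]. For integer inputs, [Me] uses critical systems of the same shape as ours, and isolates real roots by randomly hashing different labels.

The treatment of the valuation is inspired by work on externally definable sets [BP, CS]. Sections 5 and 6 use the short definitions of iterates from [FR, DH].

## 2. One block over a real closed field

Fix $k,d,s$, and put
$$e=2d,\qquad N=(2e+1)^k\le d^{4k}.$$
All implied constants are absolute. Call the polynomials of a construction *small* if they have integer coefficients, degree $N^{O(1)}$ and norm $(2s)^{N^{O(1)}}$, and each comes with an explicit program of length $N^{O(1)}$. This program may use the constants $0,\dots,s$.

A bounded number of successive applications of the following operations preserves smallness:

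* forming sums or products of $N^{O(1)}$ small polynomials, or of $N^{O(1)}$ matrices of order $N$ with small entries;
* taking the coefficients of the characteristic polynomial of such a matrix, by Berkowitz's division-free algorithm [Be];
* substituting small polynomials into a small polynomial;
* taking coefficients with respect to a bounded number of variables, by running the program on truncated polynomials in those variables.

**Proposition 5.** *Let $F(x)$ have length $L$ and atoms $P_j>0$ or $P_j\ge0$ $(1\le j\le s)$, of degree at most $d$ in $x=(x_1,\dots,x_k)$. In all real closed fields, $\exists x\,F$ is equivalent to a quantifier-free formula with $s^{k+1}d^{O(k)}$ distinct atoms, whose polynomials are small polynomials in $c$. Its length and construction time are $Ls^kd^{O(k)}$.*

### 2.1 Test points

Specialize $c$ in a real closed field $R_0$. For $i=1,\dots,4$, let $R_i$ be the real closure of $R_{i-1}(U_i)$, ordered so that $U_i>R_{i-1}$.

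Every element of $R_i$ bounded in absolute value by an element of $R_{i-1}$ has a *standard part* in $R_{i-1}$. Taking standard parts is a ring homomorphism that fixes $R_{i-1}$, preserves weak inequalities and sends $1/U_i$ to $0$ [BPR2, §2.6].

Put $\varepsilon_j=1$ if the $j$-th atom is strict, and $\varepsilon_j=0$ otherwise. Define
$$H_j=1+\sum_{i=1}^k j^ix_i^e,\qquad Q_j=U_2(U_1P_j-\varepsilon_j)+H_j,\qquad G=\sum_{i=1}^kx_i^{2e+2},$$
$$g_0=U_1-G,\qquad g_j=Q_j+1\quad(1\le j\le s).$$
Let $F'$ be $F$ with its $j$-th atom replaced by $g_j>0$. For $I\subseteq\{1,\dots,s\}$ with $|I|\le k$, let $Z_I\subseteq R_3^k$ be the set of solutions of
$$x_i^{2e+1}+U_3\frac{\partial}{\partial x_i}\sum_{j\in I}Q_j^2=0\qquad(1\le i\le k).\tag{2}$$

**Lemma 6.** *$F$ has a solution in $R_0^k$ if and only if some point of some $Z_I$ satisfies $g_0>0$ and $F'$.*

*Proof.* Suppose $\xi\in R_3^k$ satisfies $g_0>0$ and $F'$. Its coordinates are bounded by $U_1$, so taking standard parts twice gives a point $\bar\xi\in R_1^k$. If $g_j(\xi)>0$, then dividing by $U_2$ and taking standard parts gives $U_1P_j(\bar\xi)\ge\varepsilon_j$. Thus the $j$-th atom holds at $\bar\xi$. Since $F$ has no negations, $F(\bar\xi)$ holds. By Tarski's transfer principle, $F$ has a solution over $R_0$.

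For the converse, we first show that no $k+1$ of the $Q_j$ have a common zero. Homogenize the corresponding polynomials $X(U_1P_j-\varepsilon_j)+H_j$ to degree $e$ in $x_0,\dots,x_k$. Their resultant [CLO, Ch. 3] lies in $R_1[X]$. At $X=0$ the forms are $\sum_{i=0}^kj^ix_i^e$. These have no common projective zero, because a Vandermonde matrix is invertible. So the resultant is a nonzero polynomial, and it does not vanish at the transcendental element $U_2$.

Now let $x^0\in R_0^k$ satisfy $F$, and let $J$ index the atoms true at $x^0$. The closed set
$$S=\{x\in R_2^k: Q_j(x)\ge0\text{ for all }j\in J\}$$
contains $x^0$. The sublevel sets of $G$ are bounded, so $G$ attains a minimum $\gamma$ on $S$, and $\gamma\le G(x^0)<U_1$. Among the minimizers choose $x^*$ for which
$$I=\{j\in J:Q_j(x^*)=0\}$$
has the largest cardinality. By the preceding paragraph, $|I|\le k$.

The polynomial
$$W=G+(2e+2)U_3\sum_{j\in I}Q_j^2$$
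attains a minimum on $\{x\in R_3^k:Q_j(x)\ge0\text{ for all }j\in J\setminus I\}$, say at $\xi$. From $W(\xi)\le W(x^*)=\gamma$ we get
$$G(\xi)\le\gamma,\qquad Q_j(\xi)^2\le\gamma/U_3\quad(j\in I).$$
So $\xi$ has a standard part $\xi'\in R_2^k$. This point lies in $S$, minimizes $G$ there, and satisfies $Q_j(\xi')=0$ for $j\in I$.

Maximality of $I$ gives $Q_j(\xi')>0$, and hence $Q_j(\xi)>0$, for all $j\in J\setminus I$. Therefore $\xi$ is an unconstrained local minimum of $W$. The vanishing of the gradient is exactly (2), so $\xi\in Z_I$. Finally, $g_0(\xi)>0$ and $g_j(\xi)>0$ for all $j\in J$, so $F'(\xi)$ holds. ∎

### 2.2 Sums of signs

The second term in (2) has degree less than $2e+1$ in $x$. The leading monomials $x_i^{2e+1}$ are pairwise coprime, so (2) is a Gröbner basis for every value of $c$. The quotient algebra has as basis the $N$ monomials $x^\alpha$ with $0\le\alpha_i\le2e$. In particular, $|Z_I|\le N$.

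Let $M_i$ be the matrix of multiplication by $x_i$ in this basis. Its entries are small polynomials in $c,U_1,U_2,U_3$. To see this, compute the normal forms of all monomials of degree at most $2ek+1$, in order of increasing degree. Their number is
$$\binom{2ek+k+1}{k}\le(6e+6)^k\le N^2.$$
One use of (2) expresses a monomial outside the basis as a combination, with small coefficients, of monomials of lower degree. So $N^{O(1)}$ operations suffice. At each of the $2ek+1$ levels, degrees increase by $N^{O(1)}$ and norms are multiplied by $(2s)^{N^{O(1)}}$.

For $h\in R_4[x]$, put
$$\sigma_I(h)=\sum_{\xi\in Z_I}\operatorname{sign}h(\xi).$$
Solutions of (2) in $R_4^k$ are algebraic over $R_3$, so they all lie in $Z_I$. The multivariate Hermite theorem [BPR2, §4.6], which does not require the ideal to be radical, states that $\sigma_I(h)$ is the signature of the symmetric matrix
$$\operatorname{Her}_I(h)=\Big(\operatorname{tr}\big(h(M_1,\dots,M_k)\,M^{\alpha+\beta}\big)\Big)_{\alpha,\beta},\qquad M^\alpha=\prod_iM_i^{\alpha_i}.\tag{3}$$

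### 2.3 Isolating a point

Fix $I$, and let $\chi_i$ be the characteristic polynomial of $M_i$. Then $\chi_i(\xi_i)=0$ for all $\xi\in Z_I$. List the polynomials
$$1+U_4\,\chi_i^{(j)}(x_i)\qquad(1\le i\le k,\ 1\le j\le N)$$
as $\lambda_0,\dots,\lambda_{kN-1}$. At $\xi\in Z_I$, such a polynomial is positive if $\chi_i^{(j)}(\xi_i)\ge0$ and negative otherwise. Record these signs in the polynomial
$$B_\xi(Y)=\sum_{m:\ \lambda_m(\xi)<0}Y^m\in\mathbb F_2[Y].$$

*The map $\xi\mapsto B_\xi$ is injective.* Indeed, suppose $B_\xi=B_{\xi'}$ and $\xi_i<\xi_i'$. By descending induction on $j\ge1$, each $\chi_i^{(j)}$ is monotone on $[\xi_i,\xi_i']$ and does not change sign there. So $\chi_i$ is monotone on this interval. It vanishes at both ends, hence identically, which is impossible.

Let $q$ be the least power of $2$ exceeding $kN^2$. For $t,u\in\mathbb F_q$, put
$$Z_{I,t,u}=\{\xi\in Z_I:B_\xi(t)=u\}.$$
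For each of the $q$ additive characters $\eta:\mathbb F_q\to\{\pm1\}$, put
$$h_{t,\eta}=\prod_{m:\ \eta(t^m)=-1}\lambda_m,$$
with the convention $t^0=1$. The set of indices in this product does not depend on $c$.

**Lemma 7.** *For every $\xi\in Z_I$ there are $t,u$ with $Z_{I,t,u}=\{\xi\}$. Moreover, for all $t,u$ and all $g\in R_4[x]$,*
$$\sum_\eta\eta(u)\,\sigma_I(g\,h_{t,\eta})=q\sum_{\xi\in Z_{I,t,u}}\operatorname{sign}g(\xi).\tag{4}$$

*Proof.* The nonzero polynomial $\prod_{\xi'\ne\xi}(B_\xi-B_{\xi'})$ has degree less than $q$. Choose $t\in\mathbb F_q$ at which it does not vanish, and put $u=B_\xi(t)$. This proves the first claim.

For every $\xi\in Z_I$ and every $t$,
$$\operatorname{sign}h_{t,\eta}(\xi)=\prod_{m:\ \lambda_m(\xi)<0}\eta(t^m)=\eta(B_\xi(t)).$$
The sum $\sum_\eta\eta(u+B_\xi(t))$ equals $q$ if $B_\xi(t)=u$, and $0$ otherwise. This gives (4). ∎

### 2.4 Proof of Proposition 5

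For $g\in\{1,g_0,\dots,g_s\}$, let $[g]=[g]_{I,t,u}$ be the condition that the left side of (4) equals $q$. Then $[1]$ says that $Z_{I,t,u}$ is a single point. When it is, $[g]$ says that $g$ is positive at that point. By Lemmas 6 and 7,
$$\exists x\,F\iff\bigvee_{I,t,u}\Big([1]\wedge[g_0]\wedge F\big([g_1],\dots,[g_s]\big)\Big),\tag{5}$$
where $[g_j]$ replaces the $j$-th atom of $F$.

We claim that each $[g]$ is expressed by a formula of length $N^{O(1)}$ in small polynomials in $c$. There are three steps.

*Step 1: signatures.* Compute the matrices $\operatorname{Her}_I(gh_{t,\eta})$ by matrix arithmetic from the $M_i$, without expanding $h_{t,\eta}$ in $x$. Their entries, and the coefficients of their characteristic polynomials, are small polynomials in $c,U_1,\dots,U_4$.

Each such characteristic polynomial $p$ has all its roots in $R_4$. So Descartes' rule is exact: the signature is the number of sign changes in the coefficients of $p(X)$, minus the number for $p(-X)$. The number of sign changes in $p_0,\dots,p_N$ is the number of pairs $m<m'$ with
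$$p_mp_{m'}<0,\qquad p_{m+1}=\dots=p_{m'-1}=0.$$

*Step 2: counting.* The left side of (4) is thus a sum, with known signs, of the truth values of $N^{O(1)}$ conditions of length $O(N)$. After complementing the conditions that carry a minus sign, $[g]$ says that exactly a prescribed number of these conditions hold.

The statement "exactly $r$ of $n$ bits equal $1$" has a Boolean formula of size $n^{O(1)}$, constructible in polynomial time. One adds the bits by a carry-save circuit of bounded fan-in and depth $O(\log n)$, and unfolds the circuit into a formula [Weg, Ch. 3].

*Step 3: removing the $U_i$.* The sign of a nonzero element of $R_0[U_1,\dots,U_4]$ is the sign of its lexicographically leading coefficient, with $U_4$ most significant. So a sign condition on a small polynomial in $c,U_1,\dots,U_4$ is a formula of length $N^{O(1)}$ in its coefficients, which are small polynomials in $c$. Pushing negations to the atoms proves the claim.

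The disjunction (5) has at most $(2s)^kq^2=s^kd^{O(k)}$ terms. Each term involves $s+2$ conditions $[g]$, with $L+2$ occurrences in all. The construction does not depend on $R_0$ or on the value of $c$. Proposition 5 follows. ∎

## 3. One block with a valuation

Let $(R,O)$ be a real closed valued field. A *bracket* is an interval $[a,b]\subseteq R$ with $1\le a\in O$ and $b>O$. The intersection of two brackets is a bracket. A property holds *for all narrow brackets* if it holds for all brackets contained in some fixed bracket.

An ordered-ring formula $\psi(z,a,b)$ *approximates* a formula $\Phi(z)$ if, for every $(R,O)$ and every tuple $z$ from $R$:

* when $\Phi(z)$ is false, $\psi(z,a,b)$ is false for every bracket;
* when $\Phi(z)$ is true, $\psi(z,a,b)$ is true for all narrow brackets.

Approximation is preserved by $\wedge$ and $\vee$. It is also preserved by $\exists$: for the second condition, fix a witness first.

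For quantifier-free $F$, define $F^*$ by keeping the order atoms and making the replacements
$$f\preceq g\ \longmapsto\ af^2-g^2\ge0,\qquad f\prec g\ \longmapsto\ f^2-bg^2>0.$$

**Lemma 8.** *$F^*$ approximates $F$. Hence $\exists x\,F^*$ approximates $\exists x\,F$.*

*Proof.* It suffices to treat the two valuation atoms. If $f=0$ or $g=0$, each is equivalent to its replacement. Otherwise, $f\preceq g$ says that $(g/f)^2\in O$, and $f\prec g$ says that $(f/g)^2>O$. The replacements say $(g/f)^2\le a$ and $(f/g)^2>b$, respectively. Both required properties follow from the convexity of $O$. ∎

Let $p=\sum_{0\le i,j\le E}p_{ij}a^ib^j\in R[a,b]$, where $E\ge1$. Order the indices lexicographically, comparing $j$ first. Among the coefficients of least valuation, let $\operatorname{lead}(p)$ be the one with the largest index. In particular, $\operatorname{lead}(0)=0$.

**Lemma 9.** *There is a bracket $[a_0,b_0]$ such that $p(a,b)$ has the sign of $\operatorname{lead}(p)$ for all $a,b\in R$ with*
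$$a\ge a_0,\qquad a^{E+1}\le b\le b_0.\tag{6}$$
*Every bracket contained in $[a_0,b_0]$ satisfies (6).*

*Proof.* We may assume $p\ne0$ and, after division, $\operatorname{lead}(p)=p_{i_0j_0}=1$. Then all coefficients lie in $O$, and those of larger index lie in $\mathfrak m$. Choose a positive $\mu\in\mathfrak m$ bounding the latter in absolute value. Put
$$n=(E+1)^2,\qquad a_0=n\max_{i,j}|p_{ij}|,\qquad b_0=(n\mu)^{-1/(2E)}.$$
Then $[a_0,b_0]$ is a bracket.

Assume (6), so that $1\le a\le b$, and divide each term of $p$ by $a^{i_0}b^{j_0}$. For a smaller index we have $a^{i-i_0}b^{j-j_0}\le1/a$, using $a^E/b\le1/a$ when $j<j_0$. The resulting term has absolute value at most $1/n$. For a larger index, its absolute value is at most $\mu b^{2E}\le1/n$. There are $n-1$ such terms in all, so $p(a,b)>0$.

For the last assertion, a bracket has $a^{E+1}\in O$ and $b>O$. ∎

**Proposition 10.** *Proposition 5 holds in RCVF, with the same bounds, when valuation atoms are allowed in the input and the output.*

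*Proof.* The formula $F^*$ has $s$ atoms, length $L$, and degree at most $2d$ in $x$. Its coefficients are small polynomials in $c,a,b$. Proposition 5 gives a quantifier-free formula $\Theta(c,a,b)$ equivalent to $\exists x\,F^*$.

Replace each atom $p\mathrel{\triangleright}0$ of $\Theta$, where $\triangleright$ is $>$ or $\ge$, by the condition $\operatorname{lead}(p)\mathrel{\triangleright}0$. In terms of the coefficients $p_\alpha\in\mathbb Z[c]$ of $p$ with respect to $a,b$, this condition is
$$\bigvee_\alpha\Big(p_\alpha\mathrel{\triangleright}0\ \wedge\bigwedge_{\beta<\alpha}p_\alpha\preceq p_\beta\ \wedge\bigwedge_{\beta>\alpha}p_\alpha\prec p_\beta\Big).$$
It has length $d^{O(k)}$, and the $p_\alpha$ are small.

Fix a value of $c$. By Lemma 9, the resulting formula agrees with $\Theta(c,a,b)$ for all narrow brackets. By Lemma 8, so does $\exists x\,F$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

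Eliminate the blocks from the inside out, using Proposition 10. For (d), use Proposition 5 instead. Treat $\forall$ as $\neg\exists\neg$, noting that negation changes none of the bounds.

Let $C_0\ge1$ be an integer such that every factor $d^{O(k)}$ in these propositions is at most $d^{C_0k}$. This includes the factors in the smallness bounds and in the total program length $s^{k+1}d^{O(k)}$, which also covers computing the constants $0,\dots,s$ from $1$. Put
$$C_1=C_0+1,\qquad n=\sum_{i=1}^\omega k_i,\qquad K_r=\prod_{i\le r}(k_i+1),\qquad\Delta_r=d^{2C_1^rK_r}.$$
Thus $\Delta_0=d^2$ and $\Delta_r=\Delta_{r-1}^{C_1(k_r+1)}$.

**Sizes.** After $r$ eliminations, the polynomials are integer polynomials in $c$ and the remaining bound variables. We claim that the following are upper bounds:

| Quantity | Bound |
|---|---|
| distinct atoms | $s_r=s^{K_r}\Delta_r$ |
| length | $L_r=Ls^{K_r-1}\Delta_r$ |
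| total degree | $\Delta_r$ |
| norm | $\nu_r=(2s)^{n\Delta_r}$ |

For $r=0$, the degree is at most $d+1$ and the norm is at most $(d+1)^n$, so the claim holds.

For the inductive step, put $A=\Delta_{r-1}^{C_0k_r}$. Eliminating the next block gives, in the order of the table, the bounds
$$s_{r-1}^{k_r+1}A,\qquad L_{r-1}s_{r-1}^{k_r}A,\qquad\Delta_{r-1}A,\qquad(2s_{r-1}\nu_{r-1})^A.$$
The first three are as claimed, because $\Delta_{r-1}^{k_r+1}A\le\Delta_r$. For the fourth, use $2s_{r-1}\le(2s)^{2\Delta_{r-1}}$ and $3\Delta_{r-1}A\le\Delta_r$.

**The program.** We maintain a program computing all coefficients, in $\mathbb Z[c]$, of the current polynomials with respect to the remaining bound variables. After step $r$, the number of these variables is
$$n_r=\sum_{i>r}k_i\le K/K_r.$$
The program for step $r$ has length at most $s_r$. Run it on polynomials in these $n_r$ variables, truncated above degree $\Delta_r$. Truncation is a ring homomorphism and does not alter the outputs. Each operation costs
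$$O\big((\Delta_r+1)^{2n_r}\big)\le d^{O(C_1^rK)}$$
operations on coefficients.

Summing over $r$ gives program length $s^Kd^{O(C_1^\omega K)}$. Since $s\le L$, the construction time is $Ls^{K-1}d^{O(C_1^\omega K)}$. As $n\le K$ and $\omega\ge1$, a sufficiently large absolute constant $C$ gives all the bounds of Theorem 1. ∎

For Corollary 2, substitute for $c$ its values in $D[y]$, and run the program with truncation above degree $d\Delta$. If $\ell=0$, run the program in $D$ and test each atom once. ∎

## 5. The polynomial-time reduction

Sentences are written with terms built from variables, binary integers and $+,-,\times$. The other usual encodings reduce to this one by adding variables to the innermost block.

**Lemma 11.** *For integers $d\ge2$ and $\kappa_1,\dots,\kappa_r\ge1$, the relation $w=u^{d^{\kappa_1\cdots\kappa_r}}$ has an explicit $\Sigma_r$ definition $\mathrm{Pow}_r(u,w)$ of length $O(\sum_i\kappa_i)$ and degree at most $d$. Its $i$-th block from the inside has at most $\kappa_i+2$ variables.*

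*Proof.* Write $u_0=u$ and $u_{\kappa_r}=w$, and quantify $u_1,\dots,u_{\kappa_r-1}$ existentially. For $r=1$, require $u_{i+1}=u_i^d$ for all $i$. For $r>1$, require
$$\forall p,p',p''\ \Big[\Big(\bigvee_{i<\kappa_r}(p=u_i\wedge p'=u_{i+1})\Big)\wedge\mathrm{Pow}_{r-1}(p,p'')\ \to\ p'=p''\Big].$$
The formula $\mathrm{Pow}_{r-1}$ occurs once, negatively. Its leading block therefore becomes universal and merges with $p,p',p''$. ∎

### Proof of Theorem 3

We need two definitions.

An ordered-ring formula $\theta(z,T)$ *represents* $\Phi(z)$ if, for every $(R,O)$ and every $z$, there is a bracket such that $\theta(z,T)\leftrightarrow\Phi(z)$ for all $T$ in that bracket. Unlike approximation, this notion is preserved by negation.

An ordered-ring formula has *height at most* $h$, where $h\ge2$, if it is equivalent over real closed fields to a quantifier-free formula with at most $2^h$ distinct atoms, whose polynomials have integer coefficients, degree at most $h$ and norm at most $2^h$. Proposition 5, with $d=h$ and $s\le2^h$, shows that quantifying a block of $k$ variables gives height at most $h^{C_2k}$, for an absolute integer $C_2\ge1$. Heights are used only in the analysis. The reduction itself eliminates no quantifiers.

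Let $\Phi$ be a sentence of the form (1), of size $n$. Put
$$\kappa=C_3n,\qquad E_r=2^{\kappa^{r+1}},$$
where $C_3>3C_2^2$ is a sufficiently large absolute integer. Then $E_r=E_{r-1}^\kappa$, and $F^*$ has height $O(n)$, which is at most $E_0^2$.

Let $\Phi_r(z)$ be the subformula consisting of $F$ and the $r$ innermost blocks. For $r=1,\dots,\omega$, we construct a formula $\theta_r(z,T)$ that represents $\Phi_r$ and has height at most $E_r^2$. It will have $r$ blocks and the same first quantifier as $\Phi_r$. By negating, we may assume at each step that $\Phi_r=\exists x\,\Phi_{r-1}$.

**Construction.** Define
$$\psi_1(z,a,b)=\exists x\,F^*(x,z,a,b),$$
$$\psi_r(z,a,b)=\exists x\,\forall T'\,\big(a\le T'\le b\to\theta_{r-1}(x,z,T')\big)\qquad(r>1),$$
$$\theta_r(z,T)=\psi_r(z,T,T^{E_r}).$$

**Correctness.** First, $\psi_r$ approximates $\Phi_r$. For $r=1$ this is Lemma 8. For $r>1$, consider the part of $\psi_r$ that follows $\exists x$. If $\Phi_{r-1}(x,z)$ is true, this part holds for all narrow brackets. If $\Phi_{r-1}(x,z)$ is false, it fails for every bracket, since any two brackets meet. So this part approximates $\Phi_{r-1}$, and approximation is preserved by $\exists$.

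Next, the height of $\psi_r$ is at most $(E_{r-1}^3)^{C_2^2n}<E_r$. The substitution $a=T$, $b=T^{E_r}$ multiplies degrees by at most $E_r$ and does not increase norms. So $\theta_r$ has height at most $E_r^2$.

Fix $z$. Apply Lemma 9, with $E=E_r-1$, to the polynomials of a quantifier-free equivalent of $\psi_r$ of degree less than $E_r$. We obtain a bracket $[a_0,b_0]$ such that $\psi_r(z,a,b)$ has constant truth value on the region
$$a\ge a_0,\qquad a^{E_r}\le b\le b_0.$$
This region contains the endpoint pairs of all narrow brackets, so the constant value is that of $\Phi_r(z)$. It also contains $(T,T^{E_r})$ for every $T$ in $[a_0,b_0^{1/E_r}]$, which is a bracket. Hence $\theta_r$ represents $\Phi_r$.

**Size and blocks.** Apply Lemma 11 with $d=2$, $\kappa_1=\kappa^2$, and $\kappa_i=\kappa$ for $i>1$. Then $\mathrm{Pow}_r(u,w)$ defines $w=u^{E_r}$, and we write $\theta_r$ as
$$\exists b\,\big(\mathrm{Pow}_r(T,b)\wedge\psi_r(z,T,b)\big).$$
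For $r>1$, the quantifier $\forall T'$ in $\psi_r$ merges with the leading block of $\theta_{r-1}$. Both conjuncts are therefore $\Sigma_r$, and merging corresponding blocks makes $\theta_r$ a $\Sigma_r$ formula. Each step uses $\theta_{r-1}$ once and adds polynomially many symbols. Since $\omega\le n$, we obtain $\theta_\omega$ in polynomial time.

**Removing $T$.** The only free variable of $\theta_\omega$ is $T$. The roots of a nonzero integer polynomial are bounded in absolute value by its norm. So $\theta_\omega(T)$ has constant truth value for $T>2^{E_\omega^2}$. Every bracket contains such a $T$. For every real closed valued field it follows that
$$(R,O)\models\Phi\iff R\models\theta_\omega\big(4^{E_\omega^2}\big)\iff\mathbb R\models\theta_\omega\big(4^{E_\omega^2}\big).$$
If $\Phi$ begins with $\exists$, let $\Phi^\flat$ be the $\Sigma_\omega$ prenex form of
$$\exists T,T_1\,\big(\mathrm{Pow}_\omega(4,T_1)\wedge\mathrm{Pow}_\omega(T_1,T)\wedge\theta_\omega(T)\big).$$
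If $\Phi$ begins with $\forall$, apply this to $\neg\Phi$ and negate the result. ∎

### Proof of Corollary 4

Membership in $\Sigma_\omega\mathbb R$ follows from Theorem 3. Hardness holds because ordered-ring sentences are sentences of RCVF.

The theory of algebraically closed, nontrivially valued fields of residue characteristic zero is complete [Ro]. One model is $R[\sqrt{-1}]$, with
$$v(x+y\sqrt{-1})=\tfrac12v(x^2+y^2).$$
Name all subterms by extra variables in the innermost block, and then split each variable into its real and imaginary parts. This is a polynomial-time reduction to RCVF that preserves the number of blocks. ∎

## 6. Sharpness

The usual lower-bound arguments for real closed fields, as in [DH], remain valid when valuation atoms are allowed in the output.

**Proposition 12.**

*(a) For all $d\ge2$ and $k_1,\dots,k_\omega\ge3$, there is a formula (1) such that every quantifier-free equivalent contains a polynomial of degree at least $d^{4^{-\omega}K}$.*

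*(b) For all $s>k\ge1$, there is an existential formula with $k$ bound variables and $s$ atoms of total degree $2$ such that, in every quantifier-free equivalent, the degrees of the distinct nonzero polynomials sum to at least $(k+1)\binom{s}{k+1}$.*

*Proof.* Let a quantifier-free formula define $X\subseteq R^\ell$, and let $\Pi$ be the product of its distinct nonzero polynomials. Signs and valuations are locally constant on $R\setminus\{0\}$. Hence $\Pi$ vanishes on the boundary of $X$.

(a) Apply Lemma 11 with $\kappa_i=k_i-2\ge(k_i+1)/4$, adding dummy variables as needed. The resulting formula defines the curve $w=u^E$, where $E\ge d^{4^{-\omega}K}$. This curve is its own boundary. So the irreducible polynomial $w-u^E$ divides $\Pi$, and hence divides one of the polynomials of the formula.

(b) Take
$$\exists x\ \bigwedge_{j=1}^s\Big(y_{j0}+\sum_{i=1}^ky_{ji}x_i\ge0\Big).$$
For each set $J$ of $k+1$ indices, let $D_J$ be the corresponding maximal minor of $(y_{ji})$. These polynomials are irreducible, of degree $k+1$, and pairwise nonproportional.

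Consider the parameter value at which the affine forms indexed by $J$ are $x_1,\dots,x_k,-\sum_i x_i$ and all other forms equal $1$. It is a smooth point of the hypersurface $D_J=0$. For nearby parameters, the first $k$ of these forms have a unique common zero $\xi$ near $0$, and the forms outside $J$ are positive at $\xi$. The linear parts of the forms in $J$ still satisfy a linear relation with positive coefficients.

The system is therefore solvable exactly when the last form in $J$ is nonnegative at $\xi$. By Cramer's rule, this is the condition $\pm D_J\ge0$, for a fixed sign. So the boundary of $X$ contains a Zariski dense subset of the hypersurface $D_J=0$. Every $D_J$ thus divides $\Pi$. ∎
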